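\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{step}{Step}
\newtheorem{questions}[theorem]{Questions}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\zt}{{\zz^2}}
\newcommand{\e}{\varnothing}
\newcommand{\cg}{\mathcal C}

\begin{document}
\title[Uniform filling and strong irreducibility]{Uniform filling implies strong irreducibility for $\zt$ shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\zt$ shift of finite type has the uniform filling property if and only if it is strongly irreducible, which settles the planar case of an open problem. It is even enough that squares of side $n$ can be filled with a gap of size $o(\log n)$.

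Moreover strong irreducibility is detected at a finite scale: it follows once all squares up to an explicit size, depending only on $g$ and on the number of colours, can be filled with gap $g$. Hence the strongly irreducible $\zt$ shifts of finite type form a recursively enumerable class, and a gap for each of them can be computed from its forbidden patterns.
\end{abstract}
\maketitle

\section{Preliminaries}\label{prelim}

This paper shows that two standard uniform mixing conditions, the uniform filling property and strong irreducibility, single out the same $\zt$ shifts of finite type. The first only allows us to insert one rectangle into a given point, while the second glues points along sets of arbitrary shape. We pass from one to the other by showing that the defects left behind by inserting squares behave like flexible wires, whose possible connections are governed by a finite group.

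We use the usual language of multidimensional symbolic dynamics. A {\it $\zt$ shift} is a closed, translation invariant subset of $\mathcal A^\zt$ with $\mathcal A$ finite. It is a {\it shift of finite type} (SFT) if it can be defined by forbidding finitely many finite patterns. Distances are taken in the maximum metric, and $B^{+g}:=B+[-g,g]^2$ for $B\subseteq\zt$.

A shift $X$ is {\it strongly irreducible with gap $g$} \cite{bs} if for all $E,F\subseteq\zt$ at distance larger than $g$ and all $x,y\in X$ there is $z\in X$ with $z|_E=x|_E$ and $z|_F=y|_F$.

We say that $X$ {\it fills $B$ with gap $g$} if for all $x,y\in X$ there is $z\in X$ which agrees with $x$ on $B$ and with $y$ outside $B^{+g}$. The shift has the {\it uniform filling property} (UFP) \cite{rs} if it fills all rectangles with one common gap. Its {\it filling function} is the nondecreasing function
\[
f_X(n):=\inf\{g\geq1\mid X\text{ fills every square of side at most $n$ with gap }g\},
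\]
where $\inf\e=\infty$. Boundedness of $f_X$ is the variant of the UFP used in \cite{cm}. The empty shift has all these properties vacuously.

\begin{lemma}\label{conj}
Strong irreducibility, and the condition $f_X(n)=o(\log n)$, are invariant under topological conjugacy.
\end{lemma}

\begin{proof}
Let $X\to X'$ be a conjugacy such that it and its inverse have radius $r$. To glue two points of $X'$ on $E$ and $F$, glue their preimages on $E^{+r}$ and $F^{+r}$. Thus a gap $g$ for $X$ gives the gap $g+2r$ for $X'$. In the same way $f_{X'}(n)\leq f_X(n+2r)+2r$.
\end{proof}

A {\it Wang tile} is a unit square with a colour on each side. A pattern of tiles is {\it valid} if adjacent tiles have the same colour on their common side. The valid patterns on $\zt$ over a finite set of tiles form a {\it Wang shift}. Every $\zt$ SFT is conjugate to a Wang shift by a higher block code, which can be computed from the forbidden patterns.

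The following fact will be used throughout. In a point of a Wang shift, the contents of any family of disjoint rectangles may be replaced by valid patterns with the same boundary colours, and the result is again a point of the shift.

\section{Main results on uniform filling}\label{results}

The uniform mixing conditions studied in \cite{bps} form a chain
\[
\text{strongly irreducible}\Rightarrow\text{UFP}\Rightarrow\text{corner gluing}\Rightarrow\text{block gluing}.
\]
Schraudner \cite{s1} proved that the UFP implies entropy minimality, and that under the UFP the topological entropy equals a projectional entropy only for full extensions. His wire shifts and the examples of \cite{bps} show that block gluing and corner gluing SFTs need not be entropy minimal, so these conditions are strictly weaker than the UFP.

The first implication is different. It is strict for general shifts, but for SFTs the question of its converse is recorded as open by Ban, Hu, Lin and Lin \cite{bhll}. We answer it in the plane, in a stronger form.

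\begin{theorem}\label{main}
For a $\zt$ shift of finite type $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is strongly irreducible.
\item $X$ has the uniform filling property.
\item $f_X$ is bounded.
\item $f_X(n)=o(\log n)$.
\end{enumerate}
\end{theorem}

Our second result needs no information about large squares at all.

\begin{theorem}\label{finite}
Let $X$ be a Wang shift with at most $K\geq2$ colours, let $g\geq1$ and put $N:=(K^{5g})!$. If $f_X(100N)\leq g$, then $X$ is strongly irreducible with gap $40N$.
\end{theorem}

Finitely checkable sufficient conditions for strong irreducibility were given in \cite{bhll}. The condition of Theorem \ref{finite} is also necessary, since every strongly irreducible Wang shift satisfies it for some $g$. This determines the complexity of strong irreducibility, whose definition is of the form $\Sigma^0_3$. (For decidability questions on mixing in the subclass of hom-shifts see \cite{cgho}.)

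\begin{corol}\label{re}
There is an algorithm which, given the forbidden patterns of a $\zt$ SFT $X$, halts if and only if $X$ is strongly irreducible, and in that case outputs a gap. Both strong irreducibility and the UFP are $\Sigma^0_1$-complete properties of $\zt$ SFTs.
\end{corol}

\begin{proof}
By the proof of Lemma \ref{conj} we may assume that $X$ is a Wang shift. Fix $n$ and $g$. Consider the pairs $(u,v)$, where $u$ is a valid pattern on a square $Q=[1,k]^2$ with $k\leq n$, and $v$ is a valid pattern on $Q^{+g}$. Call such a pair bad if no valid pattern on $Q^{+g}$ extends $u$ and has the boundary colours of $v$. The finite list of bad pairs is computable, and $f_X(n)\leq g$ holds exactly when every bad pair has a member which does not occur in $X$.

By compactness, a pattern does not occur in $X$ if and only if it has no valid extension to some larger square. So the inequality $f_X(n)\leq g$ is semidecidable. Running this test for the hypothesis of Theorem \ref{finite}, for all $g$ in parallel, gives the algorithm.

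For completeness, add to a set of Wang tiles one tile with a new colour on all four sides. The resulting shift is strongly irreducible if and only if the original tiles do not tile the plane, and this is a $\Sigma^0_1$-complete problem \cite{berger}. By Theorem \ref{main} the same statements hold for the UFP.
\end{proof}

\begin{rem}
By Theorem \ref{main} the UFP of a $\zt$ SFT does not depend on the choice of a basis of $\zt$, and all results on strongly irreducible $\zt$ SFTs apply under hypothesis (4). For instance, the projection onto every one-dimensional sublattice is then a mixing sofic shift, by \cite{s2}.

The two theorems also leave a gap in the possible growth of filling functions. If a $\zt$ SFT $X$ is not strongly irreducible, then for some $c>0$ we have $f_X(n)\geq c\log n$ for infinitely many $n$, and $f_X(n)\geq c\log\log n$ for all large $n$. For the block gluing function, a wide range of growth rates from logarithmic upwards is realized in \cite{st}.
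\end{rem}

\begin{rem}
Several of our ideas have precedents. Lemma \ref{periodic} is the classical pigeonhole argument for periodic points in the plane \cite{lightwood,bps}, which Gangloff and Sablik \cite{gs} extended to block gluing with gap $o(\log n)$. Groups that record boundary conditions of tilings go back to Conway and Lagarias \cite{cl} and to Geller and Propp \cite{gp}. There they provide obstructions to filling, whereas we need a group for which the obstruction is the only one. Finally, our theorems are a combinatorial counterpart of the result of Martinelli, Olivieri and Schonmann \cite{mos} that weak mixing implies strong mixing on squares for planar spin systems. Both rest on the fact that the boundary of a planar region is one-dimensional.
\end{rem}

We now reduce both theorems to one proposition. For the rest of the paper $X$ is a non-empty Wang shift with at most $K\geq 2$ colours.

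\begin{lemma}\label{periodic}
If $f_X(n)\leq g$ for some $n\geq K^{g+1}$, then $X$ contains a point with periods $(P,0)$ and $(0,P)$ for some $P\leq(g+1)K^{g+1}$.
\end{lemma}

\begin{proof}
Take $y\in X$ and let $x$ be $y$ moved up by $g+1$. Filling the square $[1,n]\times[g+1,g+n]$ gives a point whose rows $0$ and $g+1$ agree in the columns $1,\ldots,n$. So its restriction to $[1,n]\times[0,g]$ has equal top and bottom colours. Two of the first $K^{g+1}+1$ vertical grid lines of this rectangle carry the same colours. Between them lies an $\ell\times(g+1)$ pattern, with $\ell\leq K^{g+1}$, whose opposite sides match. Repeat it periodically and put $P:=\ell(g+1)$.
\end{proof}

Fix a point $p\in X$ with periods $(P,0)$ and $(0,P)$, and put $\kappa(w):=PK^w$. Everything said below about horizontal objects has a vertical counterpart, which we use freely.

A {\it band of thickness $w$} is a valid pattern on $I\times J$, where $I,J$ are intervals and $|J|=w$, whose top and bottom colours are those of $p$. Its {\it length} is $|I|$, and we allow $I=\zz$.

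Bands with rows $J$ are the paths in a directed graph with $\kappa(w)$ vertices. A vertex is a word of $w$ colours on a vertical grid line, together with the position of that line modulo $P$. An edge is a band of length one. The length of every cycle is a multiple of $P$, and a band of length at least $\kappa(w)$ contains a cycle of length at most $\kappa(w)$.

For a multiple $\ell$ of $P$, call a band {\it $\ell$-periodic with margin $r$} if, apart from its first and last $r$ columns, it agrees with an infinite band of period $\ell$.

\begin{lemma}\label{band}
A finite band of thickness $w$ and length at least $\kappa(w)$ has the same boundary colours as a band which is $\ell$-periodic with margin $\kappa(w)^2$, for some $\ell\leq\kappa(w)$.
\end{lemma}

\begin{proof}
Choose a cycle of length $\ell\leq\kappa(w)$ in the path, and split the path at the initial vertex of this cycle. If one of the two parts has length at least $\ell\kappa(w)$, it visits some vertex at two times which are congruent modulo $\ell$, and we delete what lies between them. Repeat this until both parts are shorter than $\ell\kappa(w)$. The total length deleted is a multiple of $\ell$. Restore it by inserting copies of the cycle between the two parts.
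\end{proof}

Let $N$ be an even multiple of $P$. A {\it supertile} is a valid $N\times N$ pattern. We regard it as a Wang tile whose colours are words of length $N$. Cutting $\zt$ along the lattice $N\zt$ identifies the points of $X$ with the valid tilings by supertiles. The point $p$ repeats a single supertile, and we call this supertile and its colours {\it blank}.

A supertile is {\it horizontally straight} if its top and bottom colours are blank and its left and right colours are equal. Given $g<N/2$, a valid horizontal row of supertiles is {\it thin} if it agrees with $p$ outside the middle $2g$ of its $N$ rows of sites. These middle rows then carry a band of thickness $2g$.

\begin{defn}\label{good}
Let $N$ be an even multiple of $P$ and $1\leq g<N/2$. The pair $(N,g)$ is a {\it good scale} if the following hold.
\begin{enumerate}
\item[(G1)] $f_X(100N)\leq g$.
\item[(G2)] Every thin horizontal row of at least three supertiles can be {\it straightened}: it has the same boundary colours as a valid row in which all supertiles but the first and the last are copies of one horizontally straight supertile. The same holds vertically.
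\end{enumerate}
\end{defn}

\begin{prop}\label{core}
If $(N,g)$ is a good scale, then $X$ is strongly irreducible with gap $40N$.
\end{prop}

Section \ref{construction} is devoted to the proof of this proposition. Granting it, we prove the two theorems.

\begin{proof}[Proof of Theorem \ref{finite}]
Lemma \ref{periodic} provides $p$ with $P\leq K^{2g+1}$, so that $\kappa(2g)\leq K^{5g}$. The number $N=(K^{5g})!$ is even and larger than $2g$. It is at least $\kappa(2g)^2$, and it is divisible by $P$ and by every $\ell\leq\kappa(2g)$. Applying Lemma \ref{band} to the middle rows of a thin row of supertiles therefore gives (G2). Since (G1) is the hypothesis, $(N,g)$ is a good scale.
\end{proof}

The factorial appears because bands may have many different periods. Under hypothesis (4) we can avoid it, because then all bands can be given one period independent of their thickness.

\begin{lemma}\label{thinning}
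Suppose $f_X(n)=o(\log n)$. There is an even multiple $N_0$ of $P$ with the following property. Take a finite band of any thickness $w$ and of length at least $20\kappa(w)^2$, and enlarge it by $10w$ rows of $p$ above and below. Then the enlarged band has the same boundary colours as a band which is $N_0$-periodic with margin $10\kappa(w)^2$.
\end{lemma}

\begin{proof}
Write $w':=f_X(9w)$. As $\kappa(w')=w^{o(1)}$, there is $w_0\geq1$ such that
\begin{equation}\label{small}
20\kappa(w')^2\leq w\qquad\text{for all }w>w_0 .
\end{equation}
In particular $20w'\leq w$ for these $w$. Put $N_0:=\kappa(w_0)!$. We use induction on $w$. For $w\leq w_0$ Lemma \ref{band} gives the claim.

Let $w>w_0$ and $\kappa:=\kappa(w)$. By Lemma \ref{band} we may assume that the band agrees with an infinite band of period $\ell\leq\kappa$ on the interval $I$ of all columns but the first and last $\kappa^2$. Note that $|I|\geq18\kappa^2\geq9w+2w'$. Completing the infinite band by $p$ gives a point $y\in X$.

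Let $Q$ be the square of side $9w$ which extends $4w$ rows above and below the band, placed so that $Q^{+w'}$ begins in the first column of $I$. Choose $z\in X$ equal to $p$ on $Q$ and to $y$ outside $Q^{+w'}$. The $w'$ rows directly above $Q$, and the $w'$ rows directly below it, carry two bands of $z$ of length $9w\geq\kappa(w')$. These contain cycles of lengths $\ell_+,\ell_-\leq\kappa(w')$.

For a multiple $T\geq0$ of $\ell\ell_+\ell_-$ we stretch the pattern $z|_{Q^{+w'}}$ by $T$ columns. We lengthen both bands by repeating their cycles, fill the space between them with $p$, and move the last $w'$ columns to the right by $T$. Since $T$ is a multiple of $\ell$, and hence of $P$, the stretched pattern is valid and has the same boundary colours as $y$ on the stretched rectangle. Take the largest $T$ for which this rectangle lies within the columns $I$, and paste the pattern in.

Apart from at most $\kappa^2+\ell\ell_+\ell_-+w'$ columns at either end, our enlarged band now consists of $p$ and of two bands of thickness $w'$. By \eqref{small} they have length at least $20\kappa(w')^2$. Their enlargements by $10w'$ rows are disjoint and lie inside our enlarged band. Apply the induction hypothesis to both. The result is $N_0$-periodic with margin
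\[
\kappa^2+\ell\ell_+\ell_-+w'+10\kappa(w')^2\leq\kappa^2+\kappa w+w\leq10\kappa^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are immediate. Assume (4). By Lemma \ref{conj} we may take $X$ to be a non-empty Wang shift. For large $n$ we have $n\geq K^{f_X(n)+1}$, so Lemma \ref{periodic} provides $p$. Let $N$ be a multiple of the number $N_0$ from Lemma \ref{thinning}, and put $g:=f_X(100N)$. Then (G1) holds. Since $g=o(\log N)$, for large $N$ we have $42g\leq N$ and $10\kappa(2g)^2\leq N$. Now Lemma \ref{thinning} with $w=2g$ gives (G2), and Proposition \ref{core} gives (1).
\end{proof}

\section{The construction of the wire group}\label{construction}

We prove Proposition \ref{core} in three steps. First we show that a small junction of wires can be redrawn with its wires in any well separated positions. Then we build a finite group $G$, and show that wires can be joined inside a square exactly when an equation holds in $G$. Finally we convert two given points into networks of wires and interpolate between them by means of $G$.

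Fix a good scale $(N,g)$. In Steps \ref{step1} and \ref{step2} all sizes and positions are measured in supertiles, and positions are counted from $0$.

\begin{step}[Flexibility of wires]\label{step1}
Let $\Sigma$ be a $k\times k$ square of supertiles with $3\leq k\leq100$. Its outermost supertiles form its {\it rim}, and the others form its {\it interior}. If $\Sigma$ occupies the sites $[0,kN)^2$, put
\[
\Sigma^\circ:=[\tfrac N2,\,kN-\tfrac N2)^2,\qquad Q_\Sigma:=[\tfrac N2+g,\,kN-\tfrac N2-g)^2,
\]
and translate these sets along with $\Sigma$. Then $Q_\Sigma^{+g}=\Sigma^\circ$. By (G1), for $x,y\in X$ there is $z\in X$ equal to $x$ on $Q_\Sigma$ and to $y$ outside $\Sigma^\circ$. We say that $z$ arises by {\it inserting $x$ into $y$ on $\Sigma$}. On $\Sigma$ the point $z$ has the boundary colours of $y$ and the interior of $x$. Moreover:
\begin{itemize}
\item[$(*)$] If $x$ and $y$ are both blank on a run of consecutive rim supertiles which contains no corner, then this run is thin in $z$.
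\end{itemize}

A {\it horizontal wire} is a non-blank colour which is the left and right colour of a horizontally straight supertile. {\it Vertical wires} are defined likewise. A {\it diagram} is a valid rectangle of supertiles in which every non-blank colour on the left or right side is a horizontal wire, and every non-blank colour on the bottom or top side is a vertical wire. These non-blank boundary colours are its {\it ports}. Every diagram extends to a point of $X$: prolong each port to infinity by straight supertiles and make the rest blank.

The {\it type} of a diagram is the quadruple $(h,s,h',t)$ of the words formed by the ports on its left, bottom, right and top sides, read upwards or from left to right. The empty word is denoted by $\e$.

A {\it layout} of a type is a rectangle together with positions for the ports, in the given order. The {\it special} positions of its rim are the corners and the positions carrying a port. A layout is {\it spaced} if no port is at a corner and any two special positions on the same side have at least three positions between them. A diagram with a spaced layout is a {\it ring} if its interior is blank, and every rim supertile which is neither special nor next to a special one is straight in the direction of its side.

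\begin{lemma}\label{ring}
Suppose a diagram has width and height at most $90$, and any two ports on the same side have at least three blank colours between them. Then every spaced layout of its type is filled by a ring.
\end{lemma}

\begin{proof}
Extend the diagram to a point $y$ as above. Let $\Sigma$ be a square of side $98$ which contains the diagram with a margin of at least four on every side. Then $y|_\Sigma$ is a diagram of the same type with a spaced layout, and it is blank at all non-special positions of the rim.

Insert $p$ into $y$ on $\Sigma$. The interior becomes blank. By $(*)$ each run between two consecutive special positions becomes thin, and we straighten it using (G2). Such a run now has blank colours along both of its long sides, and it consists of a first supertile, at least one copy of a straight supertile, and a last supertile. By changing the number of copies we can give it any length $\geq3$, without changing the colours at its ends. So the special supertiles and the runs can be reassembled around a blank interior in any spaced layout.
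\end{proof}

Call a type {\it realizable} if its four words have length at most $6$ and every spaced layout of it is filled by a ring. Every type with words of length at most $6$ has a {\it standard} spaced layout of size $29\times29$, with the ports on each side at the positions $4,8,12,\ldots$. Drawing parallel straight wires in this layout and applying Lemma \ref{ring}, we see that the types $(\e,s,\e,s)$ and $(h,\e,h,\e)$ are realizable for all words $s,h$ of length at most $6$.

A {\it bundle} is a word of at most two wires, all horizontal or all vertical.

\begin{lemma}\label{calculus}
The following hold, as do the statements obtained by exchanging the two axes.
\begin{enumerate}
\item If $(h,s,h',t)$ and $(h',s',h'',t')$ are realizable and $|ss'|,|tt'|\leq6$, then $(h,ss',h'',tt')$ is realizable.
\item If $(h_1h_2,s,h_1'h_2',t)$ is realizable, then there is a vertical bundle $b$ such that $(h_1,s,h_1',b)$ and $(h_2,b,h_2',t)$ are realizable.
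\item For every vertical bundle $b$ there are words $l,r$ of length at most one such that $(\e,\e,\e,lbr)$ and $(\e,lbr,\e,\e)$ are realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fill the two standard layouts, put them side by side, and apply Lemma \ref{ring}.

(2) Take the layout of width $29$ and height $61$ in which the ports of $h_1$ and $h_1'$ are at the heights $4,8,\ldots$, those of $h_2$ and $h_2'$ are at the heights $36,40,\ldots$, and $s,t$ are in standard position. Fill it by a ring and cut between the rows $29$ and $30$. The two outermost colours on the cut belong to vertically straight supertiles, and the others are blank. Hence the non-blank colours on the cut form a bundle $b$. Apply Lemma \ref{ring} to both halves.

(3) Let $\Sigma$ be a square of side $13$. Let $x$ be blank except for infinite straight wires spelling $b$, placed in the columns $4$ and $8$ of $\Sigma$ as far as needed. Insert $x$ into $p$ on $\Sigma$. By $(*)$ the left and right sides of the rim, without their corners, are thin. Straighten them and cut $\Sigma$ between the rows $6$ and $7$. The ports on the cut spell $lbr$, where $l$ and $r$ come from the columns $0$ and $12$. The boundary of $\Sigma$ is blank. Apply Lemma \ref{ring} to both halves.
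\end{proof}
\end{step}

\begin{step}[The group]\label{step2}
For words $s,t$ of at most six vertical wires write $s\to t$ if $(\e,s,\e,t)$ is realizable. This relation is reflexive. By Lemma \ref{calculus}(1) and its vertical counterpart it is transitive, and
\begin{equation}\label{concat}
s\to t,\ \ s'\to t'\quad\Longrightarrow\quad ss'\to tt'\qquad\text{whenever }|ss'|,|tt'|\leq6 .
\end{equation}
Call $s$ and $t$ equivalent if $s\to t$ and $t\to s$. Let $G$ be the finite set of equivalence classes $[s]$. Lemma \ref{calculus}(2), applied to $(\e,s,\e,s)$, shows that every class contains a bundle.

For bundles $b,b'$ define $[b][b']:=[bb']$. By \eqref{concat} this is well defined, and $[s][t]=[st]$ holds whenever $|st|\leq6$. Three bundles have total length at most $6$, so the product is associative. Thus $G$ is a finite monoid with identity $1=[\e]$.

\begin{lemma}\label{group}
$G$ is a group, and $s\to t$ holds if and only if $[s]=[t]$.
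\end{lemma}

\begin{proof}
For a bundle $b$, Lemma \ref{calculus}(3) gives $[l][b][r]=1$. In a finite monoid $\alpha\beta=1$ implies $\beta\alpha=1$. Hence $[b][r][l]=1$, and $[b]$ is invertible.

The relation $\to$ induces a partial order $\leq$ on $G$, which by \eqref{concat} is preserved by multiplication on either side. Suppose $\alpha\leq\beta$ and put $\gamma:=\alpha^{-1}\beta$. Then $1\leq\gamma\leq\gamma^2\leq\cdots\leq\gamma^{|G|}=1$. So $\gamma=1$ and $\alpha=\beta$.
\end{proof}

To assign elements of $G$ to horizontal bundles we let them turn a corner. A horizontal bundle $h$ and a vertical bundle $b$ are {\it matched} if both
\[
(h,\e,\e,b)\qquad\text{and}\qquad(\e,b,h,\e)
\]
are realizable. Every $h$ is matched with some $b$: apply Lemma \ref{calculus}(2) to $(h,\e,h,\e)$ with $h_1=h_2'=h$ and $h_2=h_1'=\e$. Exchanging the axes, every $b$ is matched with some $h$.

If $h$ is matched with both $b$ and $b'$, then putting $(\e,b,h,\e)$ to the left of $(h,\e,\e,b')$ gives $b\to b'$, so $[b]=[b']$. We may therefore define $[h]:=[b]$. Every element of $G$ is the class of a vertical bundle and of a horizontal bundle.

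\begin{lemma}\label{cell}
A type $(h,s,h',t)$ made of four bundles is realizable if and only if $[h][s]=[t][h']$.
\end{lemma}

\begin{proof}
Let $h,h'$ be matched with $b,b'$. If the type is realizable, we join
\[
(\e,b,h,\e),\qquad(h,s,h',t),\qquad(h',\e,\e,b')
\]
from left to right by Lemma \ref{calculus}(1). This gives $bs\to tb'$, so $[h][s]=[t][h']$ by Lemma \ref{group}.

Conversely, if the equation holds, then $(\e,bs,\e,tb')$ is realizable. Joining $(h,\e,\e,b)$ to $(\e,s,\e,s)$ shows that $(h,s,\e,bs)$ is realizable. Joining $(\e,t,\e,t)$ to $(\e,b',h',\e)$ shows that $(\e,tb',h',t)$ is realizable. Stacking
\[
(h,s,\e,bs),\qquad(\e,bs,\e,tb'),\qquad(\e,tb',h',t)
\]
from bottom to top yields $(h,s,h',t)$.
\end{proof}
\end{step}

\begin{step}[Gluing along arbitrary sets]\label{step3}
Partition the plane into {\it cells} of $13\times13$ supertiles. Their corners and sides are the {\it vertices} and {\it edges} of a square grid. Orient horizontal edges to the right and vertical edges downwards. The equation of Lemma \ref{cell} says that the two directed paths from the upper left to the lower right corner of a cell have the same product in $G$.

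For a vertex $v$ let $\Sigma_v$ be the $14\times14$ square whose corner supertiles are the central supertiles of the four cells at $v$. The squares $\Sigma_v^\circ$ partition $\zt$. For an edge $e$ with endpoints $v,v'$ let $R_e$ be the run of $12$ supertiles obtained from $\Sigma_v\cap\Sigma_{v'}$ by removing its two ends. It is contained in $\Sigma_v^\circ\cup\Sigma_{v'}^\circ$ and crosses $e$ perpendicularly at the middle. The runs $R_e$ are pairwise disjoint.

Let $x\in X$. For each vertex $v$ fix a way of inserting $p$ into $x$ on $\Sigma_v$. This changes $x$ only inside $\Sigma_v^\circ$, so any set of these insertions can be made simultaneously. Once the insertions at both ends of $e$ are made, $R_e$ is thin, because outside its middle $2g$ rows or columns it lies in $Q_{\Sigma_v}\cup Q_{\Sigma_{v'}}$. Its content depends only on these two insertions, and we fix a way of straightening it.

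For a set $U$ of vertices let $x^U\in X$ be obtained by making the insertions at all $v\in U$, and then straightening $R_e$ for all edges $e$ with both ends in $U$. We record two properties.
\begin{enumerate}
\item[(a)] $x^U$ agrees with $x$ outside $\bigcup_{v\in U}\Sigma_v^\circ$.
\item[(b)] If both ends of $e$ lie in $U$, then the $13$ colours of $x^U$ along $e$ are blank, except that the middle one may be a wire. They define a word $a_x(e)$ of length at most one, which does not depend on $U$.
\end{enumerate}
Indeed, the six colours next to an endpoint $v$ of $e$ lie in the interior of $\Sigma_v$, and the middle colour separates two straight supertiles of $R_e$.

Take for $U$ the set of all vertices. Then every cell of $x^U$ is a diagram, and its type is realizable by Lemma \ref{ring}. So the elements $[a_x(e)]$ satisfy the equation of Lemma \ref{cell} around every cell. As the plane is simply connected, there is a map $\varphi_x$ from the vertices to $G$ such that
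\begin{equation}\label{potential}
[a_x(e)]=\varphi_x(v)^{-1}\varphi_x(v')\qquad\text{for every edge $e$ from $v$ to $v'$}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{core}]
Let $x,y\in X$, and let $E,F\subseteq\zt$ be non-empty sets at distance larger than $40N$. We return to the original unit of length and view sites as closed unit squares in $\mathbb R^2$. Cells have side $D:=13N$, and $E$ and $F$ are at distance at least $40N>3D$.

Let $\cg_E$ be the set of cells at distance at most $D/2$ from $E$, and define $\cg_F$ likewise. All vertices of cells in $\cg_E$ are within $3D/2$ of $E$, and similarly for $F$. So no cell of $\cg_E$ shares a vertex with a cell of $\cg_F$. We call the remaining cells {\it free}.

Let $U$ be the set of vertices of the cells outside $\cg_E$. Each $v\in U$ is at distance larger than $D/2$ from $E$, so $\Sigma_v^\circ$ does not meet $E$. By (a), $x^U$ agrees with $x$ on $E$. Define $U'$ from $\cg_F$ in the same way, so that $y^{U'}$ agrees with $y$ on $F$. We let $z$ equal $x^U$ on the cells of $\cg_E$ and $y^{U'}$ on the cells of $\cg_F$. It remains to fill the free cells.

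Define $\varphi:=\varphi_x$ on the vertices of cells in $\cg_E$, $\varphi:=\varphi_y$ on the vertices of cells in $\cg_F$, and $\varphi:=1$ on all other vertices. Let $e$ be a side of a free cell, directed from $v$ to $v'$.
\begin{itemize}
\item If $e$ is also a side of a cell in $\cg_E$, then $v,v'\in U$. By (b) and \eqref{potential}, $e$ already carries a bundle of class $\varphi(v)^{-1}\varphi(v')$, with its port, if it has one, at position $6$.
\item The same holds if $e$ is a side of a cell in $\cg_F$.
\item Otherwise $e$ separates two free cells. We choose a bundle of class $\varphi(v)^{-1}\varphi(v')$ which is perpendicular to $e$, put its ports at the positions $4$ and $8$ as far as needed, and make the other colours of $e$ blank.
\end{itemize}
Every free cell now has a spaced layout of a type $(h,s,h',t)$ made of bundles. Both $[h][s]$ and $[t][h']$ equal $\varphi(v)^{-1}\varphi(v')$, where $v$ is the upper left and $v'$ the lower right corner of the cell. By Lemma \ref{cell} the cell can be filled. Filling all free cells completes $z$ to a point of $X$ with $z|_E=x|_E$ and $z|_F=y|_F$.
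\end{proof}
\end{step}

\begin{questions}
Our method is planar: it depends on the walls around an inserted square being paths in a finite graph. In dimension $d\geq3$ the walls are themselves multidimensional SFTs, and we prove nothing there. Does the UFP imply strong irreducibility for $\zz^d$ SFTs with $d\geq3$? Is strong irreducibility still recursively enumerable?

We do not know whether the logarithm in Theorem \ref{main} is optimal. Is there a $\zt$ SFT with $f_X(n)=\Theta(\log n)$? Can the doubly exponential scale in Theorem \ref{finite} be replaced by $K^{O(g)}$?
\end{questions}

\begin{thebibliography}{99}
\bibitem{bhll}
J.-C. Ban, W.-G. Hu, S.-S. Lin and Y.-H. Lin, {\em Verification of mixing properties in two-dimensional shifts of finite type}, arXiv:1112.2471.
\bibitem{berger}
R. Berger, {\em The undecidability of the domino problem}, Mem. Amer. Math. Soc. {\bf 66} (1966).
\bibitem{bps}
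M. Boyle, R. Pavlov and M. Schraudner, {\em Multidimensional sofic shifts without separation and their factors}, Trans. Amer. Math. Soc. {\bf 362} (2010), 4617--4653.
\bibitem{bs}
R. Burton and J. Steif, {\em Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems {\bf 14} (1994), 213--235.
\bibitem{cgho}
N. Chandgotia, S. Gangloff, B. Hellouin de Menibus and P. Oprocha, {\em Undecidability of the block gluing classes of homshifts}, arXiv:2507.21342.
\bibitem{cm}
N. Chandgotia and T. Meyerovitch, {\em Borel subsystems and ergodic universality for compact $\zz^d$-systems via specification and beyond}, arXiv:1903.05716.
\bibitem{cl}
J. Conway and J. Lagarias, {\em Tiling with polyominoes and combinatorial group theory}, J. Combin. Theory Ser. A {\bf 53} (1990), 183--208.
\bibitem{gs}
S. Gangloff and M. Sablik, {\em Quantified block gluing, aperiodicity and entropy of multidimensional SFT}, arXiv:1706.01627.
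\bibitem{gp}
W. Geller and J. Propp, {\em The projective fundamental group of a $\zt$-shift}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 1091--1118.
\bibitem{lightwood}
S. Lightwood, {\em Morphisms from non-periodic $\zt$ subshifts I: constructing embeddings from homomorphisms}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 587--609.
\bibitem{mos}
F. Martinelli, E. Olivieri and R. Schonmann, {\em For 2-D lattice spin systems weak mixing implies strong mixing}, Comm. Math. Phys. {\bf 165} (1994), 33--47.
\bibitem{rs}
E.A. Robinson and A. \c{S}ahin, {\em Mixing properties of nearly maximal entropy measures for $\zz^d$ shifts of finite type}, Colloq. Math. {\bf 84/85} (2000), 43--50.
\bibitem{st}
V. Salo and I. T\"orm\"a, {\em Two block gluing constructions}, arXiv:2605.31237.
\bibitem{s1}
M. Schraudner, {\em Projectional entropy and the electrical wire shift}, arXiv:0901.2494.
\bibitem{s2}
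M. Schraudner, {\em One-dimensional projective subdynamics of uniformly mixing $\zz^d$ shifts of finite type}, Ergodic Theory Dynam. Systems {\bf 35} (2015), doi:10.1017/etds.2014.2.
\end{thebibliography}
\end{document}
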